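\documentclass{iopart}

\usepackage{latexsym}
\usepackage{iopams}

\eqnobysec
\newcommand{\odr}{\Or}
\newcommand{\alg}{\mathfrak{s}}
\newcommand{\idl}{\mathfrak{m}}
\newcommand{\mult}{{\cal A}}
\newcommand{\pv}{\partial_v}
\newcommand{\pu}{\partial_u}
\newcommand{\diffR}{\textit{diff}(R^1)}
\newcommand{\QED}{$\square$}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\Proof}{\textit{Proof}.~}

\begin{document}

\title{Exact closure and uniqueness of the $\diffR$ algebra on an asymptotic Killing horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symmetry algebras of an asymptotic Killing horizon can act on a
neighborhood of the horizon. The generators of such a horizon are known to form an
infinite-dimensional algebra with a $\diffR$ sub-algebra, when terms of second order in
the distance from the horizon are discarded. We keep these terms, allow them to be
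arbitrary apart from a locality condition, and require the Lie brackets to close.
It is shown that closure to third order enforces a dichotomy in any spacetime dimension
$n \geq 3$. Locally, on an open dense subset of the horizon, an algebra of generators
either lies in the $\diffR$ algebra of a single foliation, or has dimension at most
$n+1$. Both types close exactly, and neither the order three nor the bound $n+1$ can be
lowered. We then show that the exact action of $\diffR$ is unique up to a change of
coordinates. We also find that a sub-algebra of the B.M.S. algebra which contains the
Lorentz transformations and acts near null infinity has no supertranslations other than
the translations.
\end{abstract}

\section{Introduction}
\label{sec:Introduction}

The laws of black hole thermodynamics \cite{BCH73,Hawking75} take the same form for a wide
variety of horizons, which suggests that their origin lies in the geometry close to the
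horizon. Since the entropy of the B.T.Z. black hole was obtained from the Virasoro
algebra at infinity \cite{Strominger98}, a similar algebra has been sought on the horizon
itself \cite{Carlip99}. A regular and universal setting for this search was given by Koga
\cite{Koga06}, who defined an asymptotic Killing horizon as a null hypersurface together
with a null tangent vector, the generator, that obeys the Killing equation on the
hypersurface. He showed that one generator gives rise to infinitely many, labeled by an
arbitrary function, and that they contain a $\textit{diff}(S^1)$ or $\diffR$ sub-algebra.
Two questions remain, however. The brackets were computed only to first order in the
distance from the horizon, and so it is not clear whether the algebra acts on any region
of the spacetime. In addition, the sub-algebra was selected by noting that the
acceleration of the orbits is insensitive to the angular profile of a generator, and then
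choosing that profile to be constant. This does not tell us whether other sub-algebras
have an equal claim.

The underlying hypersurfaces have been studied in detail as non-expanding horizons
\cite{ABL02} and as Killing horizons of order zero \cite{MM24,MM25}, and many symmetry
algebras containing supertranslations have been found on null boundaries
\cite{DGGP16,CFP18,Adami20} (see \cite{RS26} for a recent comparison). These algebras are
usually defined as quotients by trivial diffeomorphisms, or represented off the boundary
with a modified bracket \cite{BT10}. Closure under the ordinary bracket has been examined
to first order in \cite{ORS23}, for particular families of vectors in the Schwarzschild
spacetime in \cite{AG23}, and for polynomial truncations around a corner, with no
condition on the metric, in \cite{CL21}. The failure of one family of representatives to
close does not exclude a better choice of the higher order terms. As far as we know, the
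closest classification is that of Mars, Paetz and Senovilla \cite{MPS18}, which concerns
exact Killing vectors. They proved that the Killing vectors generating a common horizon
form an algebra whose dimension is at most that of the spacetime, and which has an
Abelian sub-algebra of codimension at most one.

In this paper we answer both questions by classifying the algebras of generators that
close for \textit{some} local choice of the higher order terms. We will formulate the
problem in section \ref{sec:AKV}, and solve it for supertranslations in section
\ref{sec:Super}, where an obstruction appears at third order. The main result,
Proposition \ref{prop:main}, will be proved in section \ref{sec:Unique}. It states that,
locally and away from a nowhere dense set, the only closing algebras of infinite
dimension are $\diffR$ and its sub-algebras, while all the others have the structure
found in \cite{MPS18}, with room for one more generator. In section \ref{sec:Action} we
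will see that the action of $\diffR$ is unique also away from the horizon, and in section
\ref{sec:Scri} we will apply the method to null infinity. Section \ref{sec:discussion}
contains the summary and discussion.

The spacetime $(M,g_{ab})$ is Lorentzian, of dimension $n \geq 3$, and no field equations
are imposed. All fields are smooth, and all Lie algebras are real. We make no assumption
of analyticity, and none of closedness or continuity on the algebras and the linear maps
between them.

\section{Asymptotic Killing vectors}
\label{sec:AKV}

Let $H$ be a null hypersurface, given by $u=0$ with $\nabla_a u \neq 0$, and let $q$ be
the degenerate metric induced on it. We write $\odr(u^k)$ for $u^k$ times a smooth field.
The following is equivalent to the definitions in \cite{Koga06}, except that we allow a
generator to vanish on $H$.

\begin{definition}
A vector field $\zeta$ near $H$ is an asymptotic Killing vector if it is tangent to $H$
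and ${\cal L}_{\zeta} g_{ab} = \odr(u)$. It is a generator if, in addition, it is null
on $H$.
\end{definition}

We first need all such vectors. For generators, the next proposition is contained in
Proposition 4.5 of \cite{MM25}, and the general case is equally short.

\begin{proposition}
A vector field $X$ on $H$ is the restriction of an asymptotic Killing vector if and only
if ${\cal L}_X q = 0$. This asymptotic Killing vector is unique up to $\odr(u^2)$.
\label{prop:AKV}
\end{proposition}
\Proof
Fix one vector field $\zeta_0$ that restricts to $X$. Any other is
$\zeta = \zeta_0 + u w$, and on $H$ we have
${\cal L}_{\zeta} g_{ab} = {\cal L}_{\zeta_0} g_{ab} + 2 w_{(a} \nabla_{b)} u$.
The pull-back of this tensor to $H$ is ${\cal L}_X q$. A symmetric tensor on $H$ has zero
pull-back precisely when it equals $2\alpha_{(a}\nabla_{b)}u$, and $\alpha_a$ is then
unique. Hence $w$ exists if and only if ${\cal L}_X q=0$, and is determined on $H$.
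\QED

For a null vector $\ell$ tangent to $H$ we have ${\cal L}_{f\ell}\,q = f{\cal L}_{\ell}\,q$.
Thus the expansion and the shear vanish wherever some generator is non-zero, and we assume
from now on that they vanish on all of $H$. Take any local coordinates $(v,x^A)$ on $H$ in
which $\pv$ is null, and extend them along the null geodesics that leave $H$ orthogonally
to the surfaces of constant $v$. With $u$ a suitably normalized affine parameter of these
geodesics, we obtain
\begin{equation}
g = 2\,du\,dv + q_{AB}(x)\,dx^A dx^B + \odr(u) .
\label{eqn:metric}
\end{equation}
We call any coordinates with this property \textit{adapted}. They remain adapted if they
are changed by $\odr(u^2)$. A \textit{box} is a coordinate domain that is a product of
intervals. A prime denotes $\pv$, we write $Df = q^{AB}(\partial_B f)\partial_A$, and a
dot is the product defined by $q_{AB}$.

The solutions of ${\cal L}_X q=0$ on a box are $X = f(v,x)\pv + Y$, where $f$ is arbitrary
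and $Y = Y^A(x)\partial_A$ is a Killing vector of $q_{AB}$. By substitution into
\eref{eqn:metric} and Proposition \ref{prop:AKV}, the asymptotic Killing vectors are
\begin{equation}
\zeta = f\,\pv - u f'\,\pu - u\,Df + Y + \odr(u^2) .
\label{eqn:AKV}
\end{equation}
This is the family found in \cite{Koga06}, which is therefore complete on every
asymptotic Killing horizon, as it was known to be in examples \cite{Koga01,Koga06b}.
The generators are those with $Y=0$. We identify the null vector field $f\pv$ on $H$ with
the function $f$, so that its bracket with $h \pv$ is $[f,h] = fh'-hf'$.

The terms $\odr(u^2)$ in \eref{eqn:AKV} are at our disposal, and we ask whether they can
be chosen so that the brackets close.

\begin{definition}
Let $\alg$ be a Lie algebra of vector fields on $H$ that preserve $q$. An extension of
$\alg$ is a linear map that assigns to each $X \in \alg$ an asymptotic Killing vector
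$\xi_X$, defined on a common neighborhood of $H$ and equal to $X$ on $H$. It closes to
order $k$ if
\begin{equation}
[\xi_{X_1},\xi_{X_2}] - \xi_{[X_1,X_2]} = \odr(u^{k+1})
\label{eqn:closure}
\end{equation}
for all $X_1,X_2\in\alg$, and it is exact if the left-hand side vanishes. It is local if
$\xi_X$ vanishes to all orders in $u$ along each open subset of $H$ on which $X$ vanishes.
\end{definition}

By Proposition \ref{prop:AKV}, every extension closes to first order, which is the sense
in which the algebra of \cite{Koga06} closes. An extension is local if the Taylor
coefficients of $\xi_X$ in $u$ are given by differential operators acting on $X$.
Locality is automatic if no non-zero element of $\alg$ vanishes on an open set, as for
analytic vector fields on a connected horizon. Its purpose is to let us restrict to an
open set $U \subset H$. Indeed, on choosing a linear right inverse of
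$\alg\rightarrow\alg|_U$, a local extension of $\alg$ induces a local extension of
$\alg|_U$ that closes to the same order.

If a null element of $\alg$ is non-zero at $p$, we can choose $v$ near $p$ so that this
element is $\pv$, i.e., $1\in\alg$. Then $\xi_1 = \pv+\odr(u^2)$. Transporting the
coordinates from a hypersurface of constant $v$ by the flow of $\xi_1$ changes them by
$\odr(u^2)$, and gives $\xi_1=\pv$ exactly. We make this choice whenever $1 \in \alg$.

\section{Supertranslations}
\label{sec:Super}

We begin with supertranslations $f=f(x)$, which commute on $H$. Suppose that all the
components of $\xi_f$ and $\xi_h$ are independent of $v$, and define $Z_f(x)$ by
$\xi_f^u = u^2 Z_f+\odr(u^3)$. Since $\xi^A_f = -u(Df)^A+\odr(u^2)$, we find
\begin{equation} \fl
[\xi_f,\xi_h]^A = u^2 P^A(f,h)+\odr(u^3) , \qquad
[\xi_f,\xi_h]^u = u^3 Q(f,h)+\odr(u^4) ,
\label{eqn:bracket}
\end{equation}
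where
\begin{equation} \fl
P(f,h) = [Df,Dh] - Z_f\,Dh + Z_h\,Df , \qquad
Q(f,h) = Dh\cdot DZ_f - Df\cdot DZ_h .
\label{eqn:PQ}
\end{equation}
Of all the free higher order terms, only $Z$ enters here. These two expressions turn out
to be the only obstructions.

\begin{proposition}
Let $V$ be a vector space of functions of $x$ on a box, with $1\in V$. The following are
equivalent.
\begin{enumerate}
\item $V\pv$ has an extension that closes to third order.
\item There is a linear map $f\mapsto Z_f(x)$ on $V$ such that $P=0$ and $Q=0$.
\item $V\pv\oplus\mathbb{R}\,v\pv$ has an exact extension.
\end{enumerate}
If $V\pv$ has an extension that closes to second order, there is a $Z$ with $P=0$.
\label{prop:PQ}
\end{proposition}
\Proof
Let the extension close to order $k=2$ or $3$. Since $[\xi_1,\xi_f]=\odr(u^{k+1})$, we may
replace the components of $\xi_f$ by their values at a fixed $v$ without affecting
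\eref{eqn:closure}. Then \eref{eqn:bracket} gives $P=0$, and also $Q=0$ if $k=3$.
Given $Z$ as in (ii), we set
\begin{equation}
\xi_f = f\,\pv - u\,Df + u^2 Z_f\,\pu , \qquad \xi_v = v\,\pv-u\,\pu .
\label{eqn:exactT}
\end{equation}
These satisfy $[\xi_f,\xi_h]=u^2P(f,h)+u^3Q(f,h)\pu$ and $[\xi_f,\xi_v]=\xi_f$ without
remainder, which proves (iii). Finally, (iii) implies (i) by restriction.
\QED

The next proposition is the source of all the restrictions below. We state it in terms of
Taylor series at one point, because we will need it for functions that are only
approximately independent of $v$. Here $z=(u,v,x)$ denotes adapted coordinates centered
at $p \in H$.

\begin{proposition}
Let $y$ be a function on $H$ with $y(p)=0$ and $Dy(p)\neq 0$. Let $\xi_1=\pv$, and let
$\xi_y$ and $\xi_{y^3}$ be any generators equal to $y\pv$ and $y^3\pv$ on $H$. Then the
three brackets between $\xi_1$, $\xi_y$ and $\xi_{y^3}$ cannot all be $\odr(|z|^4)$.
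\label{prop:cubic}
\end{proposition}
\Proof
Suppose that they are. Then $\pv\xi_y$ and $\pv\xi_{y^3}$ are $\odr(|z|^4)$, and in
particular so is $y'$. We evaluate the components of $\xi_y$ and $\xi_{y^3}$ at $v=0$, and
drop the term $-uf'\pu$ of \eref{eqn:AKV} from each. This changes them by $\odr(|z|^5)$,
and so their bracket is still $\odr(|z|^4)$. We may thus assume that $y=y(x)$ and use
\eref{eqn:bracket}, which requires $P(y,y^3)=\odr(|x|^2)$ and $Q(y,y^3)=0$ at $p$.
With $\gamma = Dy\cdot Dy$, we have
\begin{equation}
P(y,y^3) = \left( 6\gamma y - 3y^2Z_y+Z_{y^3}\right) Dy ,
\end{equation}
and hence $Z_{y^3}=-6\gamma y+\odr(|x|^2)$. It follows that
$Q(y,y^3)=3y^2Dy\cdot DZ_y-Dy\cdot DZ_{y^3}$ equals $6\gamma^2\neq0$ at $p$, which is a
contradiction.
\QED

Therefore no algebra that contains all supertranslations closes to third order, whether
or not the extension is local. This applies to the algebra of all generators, and to the
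algebra of \cite{DGGP16}, whose supertranslations have the form \eref{eqn:AKV}.

We now count how many supertranslations can survive. A metric is called Hessian if it
equals $\partial_A\partial_B F$ in some coordinates.

\begin{proposition}
Let $V$ satisfy the conditions of Proposition \ref{prop:PQ}, and suppose that the vectors
$Df$, $f\in V$, span a space of constant dimension $m$ near $p$. Then $p$ has a
neighborhood $U$ such that $\dim V|_U\leq m+2\leq n$, and such that $\dim V|_U=n$ only if
$q_{AB}$ is conformal to a Hessian metric near $p$. Conversely, for every $q_{AB}$
conformal to a Hessian metric there is such a $V$ of dimension $n$.
\label{prop:dim}
\end{proposition}
\Proof
If $m=0$, the elements of $V$ are constant near $p$. Otherwise choose
$h_1,\ldots,h_m\in V$ with independent gradients, and use them as the first $m$ of the
coordinates $x^A$ on a box. Every $f\in V$ is then a function $F(h_1,\ldots,h_m)$. We
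denote its partial derivatives by $F_i$ and $F_{ik}$, and set
\begin{equation}
G_{jk}=Dh_j\cdot Dh_k , \qquad \sigma_f = Z_f-\sum_i F_iZ_{h_i} .
\end{equation}
We substitute $Df=\sum_iF_i\,Dh_i$ into $P(f,h_j)=0$ and use $P(h_i,h_j)=0$. This gives
\begin{equation}
Dh_j\cdot DF_i = \sum_kG_{jk}F_{ki}=-\sigma_f\,\delta_{ij} .
\label{eqn:Hess}
\end{equation}
In the same way, $Q(f,h_j)=0$, $Q(h_i,h_j)=0$ and \eref{eqn:Hess} give
\begin{equation}
Dh_j\cdot D\sigma_f = Z_{h_j}\,\sigma_f .
\label{eqn:sigma}
\end{equation}
Because $P=0$, the vectors $Dh_j$ span an integrable distribution. Let $L$ be a connected
integral manifold through $p$. Since $G_{jk}$ is invertible, $(h_1,\ldots,h_m)$ maps $L$
onto an open set. Let $U$ be a box around $p$ whose image lies in this set.

Suppose that $f$, $F_i$ and $\sigma_f$ vanish at $p$. The linear equation
\eref{eqn:sigma} gives $\sigma_f=0$ on $L$. By \eref{eqn:Hess}, $F_{ki}=0$ on the image of
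$L$, and hence $f=0$ on $U$. Thus $\dim V|_U\leq m+2$. If $\dim V|_U=n$, then $m=n-2$ and
some $f$ has $\sigma_f(p)\neq0$. In that case $G_{jk}$ is the inverse metric in the
coordinates $h_i$, and \eref{eqn:Hess} reads $q_{ik}=-F_{ik}/\sigma_f$.

For the converse, we note that multiplying $g_{ab}$ by a positive function of $x$ does not
change the generators. We may then take $q_{AB}=\partial_A\partial_BF$. Let $V$ be spanned
by $1$, $x^A$ and $F$, with $Z_1=Z_{x^A}=0$ and $Z_F=-1$. In the coordinates
$\pi_A=\partial_AF$, we have $Dx^A=\partial/\partial \pi_A$ and
$DF=\pi_A\,\partial/\partial \pi_A$, from which $P=Q=0$ follows.
\QED

The value $n$ is thus attained locally on every horizon with $n=3$ or $4$, where $q_{AB}$
is conformally flat. On the unit sphere it is attained globally in any dimension. Let $V$
consist of the harmonics with $l\leq1$, and let $Z_f$ be the $l=1$ part of $f$. Then
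$D_AD_Bf=-Z_f\,q_{AB}$, which implies $P=Q=0$. Together with $v\pv$, this gives $n+1$
generators that close exactly, for example on the Schwarzschild horizon.

We also see that third order is really needed. On a box where $\gamma=Dy\cdot Dy\neq0$ for
some function $y(x)$, let $V$ consist of all functions $F(y)$, and put
$Z_F=-\gamma F_{yy}$. Then $P=0$, and so \eref{eqn:exactT} is a local extension that closes
to second order. This Abelian algebra is infinite-dimensional on every open set.

\section{Uniqueness of the $\diffR$ algebra}
\label{sec:Unique}

We now turn to an arbitrary Lie algebra $\alg$ of null vector fields on $H$. The
difficulty is that $\alg$ may contain no commuting pair, so that section \ref{sec:Super}
does not apply directly. We will construct elements of $\alg$ that commute to high order
at one point.

For this we use the Wronskian $W(f_1,f_2,f_3)$, the determinant with rows
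$(f_i,f_i',f_i'')$, and the identity
\begin{equation}
\sum_{\mathrm{cyclic}}\bigl[f_1,\bigl[[f_2,f_3],h\bigr]\bigr] = -2\,W(f_1,f_2,f_3)\,h .
\label{eqn:Wronskian}
\end{equation}
To check it, put $k_1=[f_2,f_3]$ and cyclically, and note that
$[f,[k,h]]=fkh''-f'kh'+(f'k'-fk'')h$. The sums $\sum f_ik_i$ and $\sum f_i'k_i$ are
determinants with two equal columns, while $\sum f_ik_i''=-\sum f_i'k_i'=W$.
By \eref{eqn:Wronskian}, $W$ is a scalar on $H$ that does not depend on the choice of $v$,
and $\alg$ is invariant under multiplication by the Wronskians of its elements. The idea
of recovering an algebra of functions in this way is due to Razmyslov
\cite{Razmyslov85,PR15}. The use of the ideal of functions vanishing at a point, below,
follows the theory of Lie algebras of vector fields \cite{SP54,Grabowski78}.

On a box where $1\in\alg$, let $\mult$ be the set of functions $a$ with
$a\alg\subset\alg$. It is an algebra that contains the constants and the Wronskians, and
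it is contained in $\alg$. From $fa'h=[f,ah]-a[f,h]$, we see that
\begin{equation}
fa'\in\mult \quad \mbox{for all } f\in\alg , \ a\in\mult ,
\label{eqn:stable}
\end{equation}
and in particular that $a'\in\mult$.

\begin{proposition}
Suppose that $1\in\alg$ and that $\alg$ has an extension that closes to third order. If
$t\in\mult$ and $t'(p)\neq0$, then $da\wedge dt=0$ at $p$ for every $a\in\mult$.
\label{prop:rank}
\end{proposition}
\Proof
We may assume $t(p)=a(p)=0$ and $t'(p)=1$. Let $\idl$ be the ideal of elements of $\mult$
that vanish at $p$, and let $\idl^k$ be its powers, so that $\pv\idl^{k+1}\subset\idl^k$.
We first show that
\begin{equation}
\xi_b=\odr(|z|^4) \quad \mbox{for all } b\in t'^{\,2}\idl^6 .
\label{eqn:small}
\end{equation}
If $b\in\idl^2$, then $\xi_b=\odr(|z|^2)$ by \eref{eqn:AKV}, whatever the higher order
terms are. The identity
\begin{equation}
[b_1,tb_2]-[tb_1,b_2]=2\,t'\,b_1b_2
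\end{equation}
shows that $t'\idl^4\subset[\idl^2,\idl^2]$ and
$t'^{\,2}\idl^6\subset[t'\idl^4,\idl^2]$, where linear spans are understood. Taking the
bracket with a vector field that is $\odr(|z|^2)$ raises the order of vanishing by one,
and the error in \eref{eqn:closure} is $\odr(|z|^4)$. Applying this twice gives
\eref{eqn:small}.

Next we correct $a$ so that it is nearly independent of $v$. The element
$c=\sum_{k=0}^6(1-t')^k$ of $\mult$ satisfies $1-ct'\in\idl^7$. Using the derivation
$\delta=c\,\pv$ of $\mult$, we define
\begin{equation}
b=\sum_{k=0}^{6}\frac{(-t)^k}{k!}\,\delta^ka , \qquad y=(ct')^3\,b .
\end{equation}
We then have
\begin{equation}
\delta b=(1-ct')\sum_{k=0}^{5}\frac{(-t)^k}{k!}\,\delta^{k+1}a
+\frac{t^6}{6!}\,\delta^7a \ \in\ \idl^6 ,
\end{equation}
and so $b'=t'\delta b+(1-ct')b'\in\idl^6$. Since $(ct')'\in\idl^6$ as well, we obtain
$y'\in t'^{\,2}\idl^6$. The brackets $[1,y]=y'$, $[1,y^3]=3y^2y'$ and $[y,y^3]=2y^3y'$
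all lie in this ideal. By \eref{eqn:small} and \eref{eqn:closure}, the brackets between
$\xi_1$, $\xi_y$ and $\xi_{y^3}$ are $\odr(|z|^4)$. As $y(p)=0$, Proposition
\ref{prop:cubic} requires $Dy(p)=0$. We also have $y'(p)=0$, and hence
$0=dy=da-a'\,dt$ at $p$.
\QED

We can now prove the main result.

\begin{proposition}
Let $\alg$ be a Lie algebra of null vector fields on $H$ with a local extension that
closes to third order. Let $H_W$ be the open set on which the Wronskian of some three
elements of $\alg$ is non-zero.
\begin{enumerate}
\item Near every point of $H_W$, there are adapted coordinates in which all elements of
$\alg$ have the form $\omega(v)\,\pv$. The level sets of $v$ define a foliation of $H_W$
by spacelike surfaces, which depends only on $\alg$.
\item Every point of an open dense subset of $H\setminus\overline{H_W}$ has a neighborhood
$U$ with adapted coordinates in which $\alg|_U$ is $0$, $V\pv$, or
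$V\pv\oplus\mathbb{R}\,v\pv$. Here $V$ satisfies the conditions of Proposition
\ref{prop:PQ} and $\dim V\leq n$, so that $\dim\alg|_U\leq n+1$.
\end{enumerate}
Conversely, an algebra of either form has an exact extension on its coordinate domain.
\label{prop:main}
\end{proposition}
\Proof
(i) We restrict $\alg$ to a box $U$ around the given point on which $1\in\alg$ and some
$W(f_1,f_2,f_3)$ has no zeros. We claim that
\begin{equation}
df\wedge dh=0 \quad \mbox{on } U \mbox{ for all } f,h\in\alg .
\label{eqn:claim}
\end{equation}
At a point where some $t\in\mult$ has $t'\neq0$, we apply Proposition \ref{prop:rank} to
$t'$ and $ft'$, which belong to $\mult$ by \eref{eqn:stable}. This gives $df\wedge dt=0$
for all $f\in\alg$, and hence \eref{eqn:claim} at that point. By continuity, it remains
only to consider a box $U_1\subset U$ on which $a'=0$ for all $a\in\mult$.

For $a\in\mult$ and $p\in U_1$, put $y=a-a(p)$. The elements $1$, $y$ and $y^3$ of $\alg$
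commute on $U_1$. By locality their extensions commute there up to $\odr(u^4)$, and
Proposition \ref{prop:cubic} gives $Da(p)=0$. Thus all Wronskians are constant on $U_1$.
By Cramer's rule, any $f\in\alg$ is a combination of $f_1,f_2,f_3$ whose coefficients are
ratios of Wronskians, and so $\alg|_{U_1}$ is three-dimensional. Choose $h \in \alg$ with
$(h,h',h'')=(0,0,1)$ at one point of $U_1$. Then $1$, $h$ and $h'=[1,h]$ form a basis.
Both $h''$ and $[h',h]=h'^{\,2}-hh''$ belong to $\alg$, and are therefore affine functions
of $h$ and $h'$ on $U_1$. Eliminating $h''$, we obtain a polynomial relation between $h$
and $h'$ in which $h'^{\,2}$ has coefficient one. The map $(h,h')$ thus has rank two
nowhere, which proves \eref{eqn:claim} on $U_1$.

Since $W\neq0$, some $h\in\alg$ has $h'\neq0$ at the given point, and we take $(h,x^A)$ as
coordinates on a box around it. By \eref{eqn:claim}, every $f\in\alg$, including $h'$, is
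a function of $h$ alone. Hence $f\pv=fh'\,\partial_h$ has the stated form. The level sets
of $h$ are those of any ratio of two elements of $\alg$ with non-zero differential, and so
the local foliations agree on overlaps.

(ii) It suffices to find such a $U$ inside an arbitrary non-empty open subset of
$H\setminus\overline{H_W}$. Unless $\alg$ vanishes there, we pass to a box on which
$1\in\alg$. If $f'=0$ for all $f\in\alg$, then $\alg=V\pv$. Otherwise we shrink the box so
that $h'\neq0$ for some $h\in\alg$. From $W(1,f,h)=f'h''-f''h'=0$, every $f\in\alg$ has the
form $f=\alpha_f(x)h+\beta_f(x)$, and therefore
\begin{equation}
[h',f]=(\beta_{h'}\alpha_f-\beta_f\alpha_{h'})\,h' .
\end{equation}
We change $v$, on a smaller box, so that $h'\pv$ becomes the new $\pv$. The last equation
then says that each element of $\alg$ is $f=\mu_f(x)v+\nu_f(x)$.

Let $V$ be the space of elements that do not depend on $v$. It contains $1$, and it is
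invariant under multiplication by $\mu_f$, because $[\nu,f]=\mu_f\nu$ for $\nu\in V$. It
thus contains $y=\mu_f-\mu_f(p)$ and $y^3$ for any $p$, and Proposition \ref{prop:cubic}
shows that $\mu_f$ is constant. If some $\mu_f\neq0$, we take $f/\mu_f$ as the new $v$,
and obtain $\alg=V\pv\oplus\mathbb{R}\,v\pv$. In all cases $V$ satisfies the conditions of
Proposition \ref{prop:PQ}. The dimension $m$ in Proposition \ref{prop:dim} is constant
near a point where it is maximal, and so $\dim V\leq n$ after a last restriction.

The converse follows for (ii) from Proposition \ref{prop:PQ}. For (i) we take
\begin{equation}
\xi_\omega=\omega\,\pv-u\,\omega'\,\pu ,
\label{eqn:exactD}
\end{equation}
which has the form \eref{eqn:AKV} and satisfies
$[\xi_{\omega_1},\xi_{\omega_2}]=\xi_{[\omega_1,\omega_2]}$.
\QED

The examples at the end of section \ref{sec:Super} show that the bound $n+1$ is attained,
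and that the proposition is false with second order in place of third. The restriction to
a dense subset in (ii) is also necessary. Indeed, infinitely many supertranslations with
disjoint supports, accumulating at a point, have the exact local extension
$f\pv-uDf$. For the algebras of most interest, however, there is no exceptional set.

\begin{proposition}
In Proposition \ref{prop:main}, suppose that $[\alg,\alg]=\alg$ and that the elements of
$\alg$ have no common zero. Then $H_W=H$. Suppose further that $H=\mathbb{R}\times S$,
with the null geodesics as the first factor and $S$ connected, that $H^1(S,\mathbb{R})=0$,
and that $\alg$ contains a complete vector field without zeros. Then there is a global
coordinate $v$ in which all elements of $\alg$ have the form $\omega(v)\pv$.
\label{prop:global}
\end{proposition}
\Proof
Let $1\in\alg$ near $p$, and suppose that all Wronskians vanish at $p$. If some $f \in \alg$
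had a zero of finite order at least two at $p$ along the null geodesic, one of its
derivatives $h \in \alg$ would have a zero of order exactly two, and then
$W(1,h',h)\neq0$ at $p$. Hence the Taylor series at $p$ along the geodesic form a Lie
algebra of dimension one or two. This is a non-zero solvable quotient of $\alg$, which
contradicts $[\alg,\alg]=\alg$.

Let $X$ be the complete element, and let $\theta$ be the one-form that annihilates the
leaves and satisfies $\theta(X)=1$. Locally $\theta=dv/\omega(v)$, so it is closed, and
hence it is the differential of a global function, which we now call $v$. Since $X$ is
complete, $v$ maps each null geodesic diffeomorphically onto $\mathbb{R}$. The level sets
of $v$ are thus copies of $S$, and the ratio of any element of $\alg$ to $X$ is constant
on each of them.
\QED

The condition $[\alg,\alg]=\alg$ holds for $sl(2,\mathbb{R})$, for the Witt algebra, and
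for the algebras in \cite{Koga06}. Under the hypotheses of Proposition \ref{prop:global},
any such algebra is carried into one fixed copy of $\diffR$ by a diffeomorphism of $H$
that preserves each null geodesic.

We can also include the asymptotic Killing vectors that are not null. Let $\alg$ be any
algebra preserving $q$ with a local extension that closes to third order, and apply
Proposition \ref{prop:main} to its ideal of null elements. Near a point of $H_W$, the
bracket of $f\pv+Y\in\alg$ with an element $\omega(v)\pv$ of the ideal is
$(f\omega'-\omega f')\pv$, and it must be independent of $x$. Two choices of $\omega$ with
$\omega_1\omega_2'\neq\omega_2\omega_1'$ show that $f$ is independent of $x$. Hence $\alg$
lies in the direct sum of $\diffR$ and the Killing algebra of $q_{AB}$, for which
$\xi_\omega+Y$ is an exact extension. At the points described in (ii), the Killing vectors
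of $q_{AB}$ add at most $(n-1)(n-2)/2$ dimensions, and so
\begin{equation}
\dim\alg|_U\leq\frac{1}{2}\,n(n-1)+2 .
\end{equation}
Equality holds for the example on the sphere when the rotations are added, since its $V$
and $Z$ are rotationally covariant.

\section{Action away from the horizon}
\label{sec:Action}

So far we have determined the algebras on $H$. One might expect that $\diffR$ still has
many inequivalent exact extensions, since the terms $\odr(u^2)$ contain infinitely many
free functions. In fact \eref{eqn:exactD} is the only one, and this holds in a
neighborhood of $H$ and not merely as a series in $u$. Locality is not assumed here.

\begin{proposition}
Let $(v,x^A)$ be coordinates on $H$ with $\pv$ null, and let $\xi_\omega$ be an exact
extension of the algebra of all $\omega(v)\pv$, $\omega\in C^\infty(\mathbb{R})$. Near each
point of $H$, the coordinates $(v,x^A)$ extend uniquely to adapted coordinates in which
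\eref{eqn:exactD} holds for all $\omega$.
\label{prop:rigid}
\end{proposition}
\Proof
We start from adapted coordinates with $\xi_1=\pv$. The relation $[\xi_1,\xi_v]=\xi_1$
gives $\xi_v=(v+b)\pv-E$, where $b(u,x)=\odr(u^2)$ and $E=u\pu+\odr(u^2)$ is a vector
field in the variables $(u,x)$. The smooth vector field $E/u$ is transverse to $H$, and we
redefine $x^A$ to be constant along it. Then $E=\eta(u,x)\pu$ with $\eta=u+\odr(u^2)$.
Replacing $u$ by $u\exp\int_0^u(1/\eta(s,x)-1/s)\,ds$ gives $E=u\pu$. Replacing $v$ by
$v+\int_0^1b(su,x)\,ds$ then removes $b$. All these changes are $\odr(u^2)$, and we arrive
at $\xi_1=\pv$ and $\xi_v=v\pv-u\pu$ on a box. Any further change that preserves these two
expressions has the form $x\rightarrow\tilde{x}(x)$, $u\rightarrow \rho(x)u$,
$v\rightarrow v$. It is the identity if it fixes the coordinates on $H$ and the form
\eref{eqn:metric}, which proves uniqueness.

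Let $\xi^0_\omega$ be the right-hand side of \eref{eqn:exactD}, and put
$C_\omega=\xi_\omega-\xi^0_\omega=\odr(u^2)$. Fix a value $v_0$ in the box and let
$s=v-v_0$. For $j\geq2$, the relation $[s,s^j]=(j-1)s^j$ implies that $C=C_{s^j}$ satisfies
$[s\pv-u\pu,C]=(j-1)C$. On the hypersurface $s=0$, this reads
\begin{equation} \fl
u\pu C^v=-j\,C^v , \qquad u\pu C^u=(2-j)\,C^u , \qquad u\pu C^A=(1-j)\,C^A .
\end{equation}
Each component is homogeneous in $u$ of non-positive degree and vanishes at $u=0$, and so
$C=0$ on $s=0$. Since every polynomial can be expanded in powers of $s$ and $v_0$ is
arbitrary, $C_\omega=0$ for all polynomials $\omega$.

By Taylor's theorem, it remains to show that $C_\omega=0$ on $s=0$ when $\omega=s^6\phi$
with $\phi$ smooth. In this case $\omega=[s^3,\psi]$ with $\psi=s^3\int_{v_0}^v\phi\,dv$,
and hence $C_\omega=[\xi^0_{s^3},C_\psi]$. The components of
$\xi^0_{s^3}=s^3\pv-3us^2\pu$ vanish on $s=0$ together with their first derivatives.
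Therefore this bracket vanishes on $s=0$.
\QED

An exact action of $\diffR$ thus identifies a neighborhood of the horizon locally with
$T^*\mathbb{R}\times S$, where $S$ is a cross-section and $u$ is the momentum conjugate to
$v$. The potential of $\xi_\omega$ in the sense of \cite{Koga06} is $u\omega$. It was
defined there only up to $\odr(u^2)$, and we now see that it has a preferred exact form,
namely the Hamiltonian of $\xi_\omega$ on $T^*\mathbb{R}$.

\section{Null infinity}
\label{sec:Scri}

The same obstruction is present at null infinity of a four-dimensional asymptotically flat
spacetime. In a Bondi frame the unphysical metric takes the form \eref{eqn:metric}, where
$u$ is the conformal factor and $q_{AB}$ is the metric of the unit sphere. Following
\cite{GW81}, a representative of an element of the B.M.S. algebra \cite{Sachs62} is a
smooth vector field $\xi$, equal to that element on $u=0$, such that
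${\cal L}_\xi g_{ab}-2u^{-1}\xi(u)\,g_{ab}=\odr(u)$. For a supertranslation, the pull-back
of this equation shows that $u^{-1}\xi(u)$ vanishes on $u=0$. The representatives of
supertranslations are thus generators in our sense. Here closure to second order is
already decisive.

\begin{proposition}
Let $\mathfrak{b}$ be a sub-algebra of the B.M.S. algebra that projects onto the Lorentz
algebra, and let $V$ be its space of supertranslations. If $V$ has an extension that
closes to second order, then $V$ is either zero or the space of the four translations.
\label{prop:BMS}
\end{proposition}
\Proof
The Lorentz algebra acts on $V$ by $f\mapsto Y(f)-\frac{1}{2}(D_AY^A)f$, where $Y$ is a
conformal Killing vector of the sphere. Let $f_0\in V$ be non-zero at a point $p$ of the
sphere, and let $V_p$ consist of the elements that vanish at $p$. If all of these had
$Df(p)=0$, then $V_p$ would be invariant. The quotient $V/V_p$ would be a one-dimensional
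representation in which the boost along the axis through $p$ acts non-trivially, and the
Lorentz algebra has no such representation. Using the rotation about $p$, we conclude that
the vectors $Df(p)$, $f\in V_p$, fill the tangent plane.

Near $p$ we replace $v$ by $v/f_0$, so that $f \in V$ is represented by $f/f_0$.
Proposition \ref{prop:PQ} gives $P=0$. If $f$ and $Df$ vanish at $p$, this equation, with
$h$ ranging over $V_p$, says that $D_AD_Bf$ is proportional to $q_{AB}$ at $p$. Hence, for
all $f \in V$, the trace-free part of $D_AD_Bf$ at $p$ is a linear function of
$(f,Df)$ at $p$. This function commutes with the generator of rotations about $p$, whose
eigenvalues are $0,\pm i$ on the pairs $(f,Df)$ and $\pm2i$ on trace-free symmetric
tensors. It must therefore be zero.

Thus the trace-free part of $D_AD_Bf$ vanishes wherever some element of $V$ is non-zero.
It also vanishes in the interior of the remaining set, and hence everywhere. The solutions
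of this equation are the harmonics with $l\leq1$, i.e., the translations, and they form an
irreducible representation.
\QED

In particular, no choice of representatives makes the B.M.S. algebra act on a neighborhood
of null infinity. A sub-algebra that does act and projects onto the Lorentz algebra has
dimension six or ten, and the Killing vectors of the Minkowski spacetime realize both
values.

\section{Summary and Discussion}
\label{sec:discussion}

We asked which algebras of generators of an asymptotic Killing horizon close under the
ordinary Lie bracket when their higher order terms are chosen freely but locally. Every
algebra closes to first order, and infinite families of supertranslations still close to
second order. At third order, only the two types in Proposition \ref{prop:main} remain,
and for them no further obstruction arises. One type is contained in $\diffR$. The other
consists of at most $n$ supertranslations and one boost. The bound $n+1$ exceeds by one
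the bound for exact Killing vectors \cite{MPS18}. On a null plane in the Minkowski
spacetime, the additional generator is the one with $F=x^Ax^A/2$ in Proposition
\ref{prop:dim}, a special conformal transformation whose conformal factor vanishes on the
plane.

The sub-algebra found in \cite{Koga06} is therefore distinguished in a stronger sense than
the acceleration indicates. The acceleration leaves the angular profile of each Fourier
mode undetermined, whereas closure removes this freedom up to the choice of one foliation
of the horizon. Once the foliation is chosen, the algebra acts on a neighborhood of the
horizon, and by Proposition \ref{prop:rigid} the action of the full $\diffR$ is unique up
to coordinates. The surface gravity played no role, and so these statements hold for
extreme and non-extreme horizons alike.

We should also state the limits of these results. The obstruction comes from the term
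$-uDf$ in \eref{eqn:AKV}, which is forced because the whole metric is fixed on $H$.
Boundary conditions that leave $g_{uA}$ free on $H$ are not covered. Nor is there any
conflict with the use of larger algebras as quotients, or with a modified bracket.
What fails for them is the existence of field-independent vector fields with the same
ordinary brackets. Finally, we have not considered charges or central terms, and we draw no
conclusion about entropy. If the states of a horizon are to be organized by an
infinite-dimensional algebra of generators acting on a region around it, then Proposition
\ref{prop:main} identifies that algebra locally. Whether the dynamics selects the
foliation is a question for future work.

\end{document}
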